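\documentclass[intlimits]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm:main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Carrying simplices of Lotka--Volterra systems are logarithmically convex and can be nowhere $C^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an irreducible competitive Lotka--Volterra system whose carrying simplex has a dense set of corners. Adding $\epsilon$ to all its interaction coefficients gives a totally competitive system whose carrying simplex is nowhere $C^{1,\epsilon}$. The proof rests on a second result: in every dimension and for all parameters, the carrying simplex of a competitive Lotka--Volterra system is convex in logarithmic coordinates. Under total competition it is convex in the coordinates $x_i^{\alpha}$, for an explicit $\alpha>0$.
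\end{abstract}

\section{Introduction}

M.~W.~Hirsch \cite{H} discovered that the long-term dynamics of competing species takes place on an invariant Lipschitz hypersurface, which meets each ray of the non-negative orthant once and attracts every non-zero orbit. Following M.~L.~Zeeman \cite{Z}, it is called the carrying simplex. The theory for maps goes back to H.~L.~Smith \cite{Sm}. The recent existence theorems of Hou \cite{Hou} and of Mierczy\'nski and Baigent \cite{MB,BM} also allow some pairs of species not to interact.

Hirsch raised the question whether this hypersurface is better than Lipschitz. Smoothness up to the boundary of the orthant is well understood. There are sufficient conditions \cite{Br,M94,Ben}, a criterion in terms of Lyapunov exponents \cite{JMW}, and examples with peaks \cite{M99}. Concerning the interior, both \cite{M20} and \cite{MNR} record that no example of non-smoothness was known.

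A second line of work concerns convexity, which for Lotka--Volterra systems is closely tied to global stability \cite{ZZ03}. Mierczy\'nski \cite{M20} proved that a convex carrying simplex is $C^1$ up to the boundary. Convexity is, however, a restriction on the parameters, and it has been established mainly for two and three species \cite{ZZ94,T,B13,B19}.

\medskip
We first show that in suitable coordinates convexity is no restriction at all. The global attractor of every competitive Lotka--Volterra system is convex in the variables $\log x_i$, and the same holds for the Leslie--Gower and Ricker maps. If all species compete with each other, the Lotka--Volterra attractor is convex in the variables $x_i^{\alpha}$, where $\alpha>0$ is explicit and does not depend on the dimension. Convexity also yields an exact description of the normal cone at each interior point of the simplex.

We then use that description to show that the interior of a carrying simplex can fail to be smooth on every open set, even for a quadratic vector field. One system of nineteen species has a dense set of corners. Arbitrarily close to it there are totally competitive systems whose simplices are nowhere $C^{1,\epsilon}$, and in particular nowhere $C^2$.

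The first system is competitive, dissipative and irreducible, which are the standing assumptions of \cite{H}, and it has a carrying simplex by \cite{Hou,MB}. It is not totally competitive, and no such example can be (Remark~\ref{rem:total}). Once zero coefficients are allowed, a single curve of corners is easy to produce (Remark~\ref{rem:three}). The difficulty is to make the corners dense.

\medskip
Several of the tools are known. Solutions of cooperative systems with convex right-hand side depend convexly on their initial values \cite{KMS}, and logarithmic coordinates are used to this end in control theory \cite{RB}. We have not found this applied to carrying simplices. The normal cones turn out to be cones of absolute probability sequences of a non-homogeneous Markov chain, as in \cite{Bl}. The construction uses Hofbauer's passage to ratios \cite{Ho}, Brenig's device of treating monomials as new species \cite{Bre}, and heteroclinic cycles of May--Leonard type \cite{ML}. Simultaneous switching in products of such cycles was studied in \cite{AF}.

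Section~\ref{sect:prelim} fixes the notation and recalls the existence theorem. The results are stated in Section~\ref{sect:main}. Those on convexity are proved in Section~\ref{sect:convex}, and the Main Theorem in Section~\ref{sect:proof}.

\section{Carrying simplices: Existence and basic properties}
\label{sect:prelim}

Put $C=[0,\infty)^N$, $C^{\circ}=(0,\infty)^N$ and $\one=(1,\dots,1)$. Inequalities between vectors, and functions of vectors, are understood coordinatewise. We write $|v|=\sum_i|v_i|$ and $\norm{v}=\max_i|v_i|$. The letters $c$ and $K$ denote positive constants that may change from line to line.

We consider the system
\begin{equation}\label{eq:LV}
\dot x_i=x_i\bigl(r_i-(Ax)_i\bigr),\qquad x\in C,
\end{equation}
under the following standing assumption on $r$ and $A=(a_{ij})$.

\medskip
\noindent\textbf{(H)} \emph{$r_i>0$, $a_{ii}>0$ and $a_{ij}\ge0$ for all $i,j$.}

\medskip
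\noindent The system is \emph{totally competitive} if $a_{ij}>0$ for all $i,j$.

\begin{theorem}[\cite{H,Hou,MB}]\label{thm:exist}
System \eqref{eq:LV} has a compact global attractor $\Gamma$, consisting of the points with bounded full orbit. The boundary $S$ of $\Gamma$ relative to $C$ (the \emph{carrying simplex}) is invariant and has the following properties.
\begin{enumerate}
\item[\rm(i)] Radial projection is a homeomorphism of $S$ onto the probability simplex, and $\Gamma=\{\lambda x:0\le\lambda\le1,\ x\in S\}$.
\item[\rm(ii)] If $x\in\Gamma$ and $0\le y\le x$, then $y\in\Gamma$.
\item[\rm(iii)] $S$ attracts every non-zero orbit. It consists of the points whose full orbit is bounded and bounded away from $0$.
\end{enumerate}
\end{theorem}

When some $a_{ij}$ vanish, $S$ is also called the weak, or modified, carrying simplex. We put $S^{\circ}=S\cap C^{\circ}$.

\emph{From now on time is reversed.} Thus $x(t)$ is a solution of $\dot x_i=x_i((Ax)_i-r_i)$. In $C^{\circ}$ the function $u=\log x$ satisfies the cooperative system
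\begin{equation}\label{eq:log}
\dot u=Ae^{u}-r .
\end{equation}
The set $\Omega=\log(\Gamma\cap C^{\circ})$ consists of the initial values whose solutions exist and are bounded above for $t\ge0$. Its boundary is $\Sigma=\log S^{\circ}$. With $X(t)=\diag x(t)$, the variational equation of \eqref{eq:log} and its adjoint are
\begin{equation}\label{eq:var}
\dot v=AX(t)v,\qquad \dot\psi=-X(t)A^{\top}\psi .
\end{equation}
The product $\psi\cdot v$ is constant. The first equation preserves order when solved towards larger $t$, the second when solved towards smaller $t$.

\section{Statement of the main results}
\label{sect:main}

\begin{theorem}\label{thm:convex}
\textup{(a)} The set $\Omega$ is convex.

\textup{(b)} Let the system be totally competitive, and put
\[
\kappa=\max_{i,j,l}\frac{a_{ij}}{a_{lj}},\qquad
\alpha_0=\Bigl(1+2\kappa\sqrt{\max_i r_i/\min_i r_i}\Bigr)^{-2}.
\]
Then $\{x^{\alpha}:x\in\Gamma\}$ is convex for every $0<\alpha\le\alpha_0$.
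\end{theorem}

By Alexandrov's theorem, $S$ is therefore twice differentiable almost everywhere. Part (a) has a counterpart for maps, with no invertibility assumption.

\begin{proposition}\label{prop:maps}
Let $P_i(x)=x_iG_i(x)$, where each $G_i\colon C\to(0,\infty)$ is continuous and non-increasing, and $\log G_i(e^u)$ is concave in $u$. If $x$ and $y$ have bounded backward orbits under $P$, then so does $x^{1-\lambda}y^{\lambda}$ for $0<\lambda<1$.
\end{proposition}

This covers the Leslie--Gower maps, $G_i=c_i/(1+(Ax)_i)$, and the Ricker maps, $G_i=\exp(r_i-(Ax)_i)$.

For $u\in\Sigma$ let $\mathcal N(u)$ be the cone of outer normals to $\Omega$ at $u$. We call $e^u$ a \emph{corner} of $S$ if $\mathcal N(u)$ is not a single ray. The corners are exactly the points of $S^{\circ}$ at which $S$ has no tangent hyperplane.

\begin{theorem}\label{thm:normal}
$\mathcal N(u)$ is the set of initial values $\psi(0)$ of those solutions of the adjoint equation that are non-negative for all $t\ge0$ and tend to $0$ as $t\to\infty$. This cone is generated by linearly independent vectors.
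\end{theorem}

\begin{thm:main}
Let $N\ge19$ and $r=\one$. There is an irreducible matrix $A$ satisfying \textup{(H)} with the following properties.
\begin{enumerate}
\item[\rm(a)] The corners are dense in $S$. In particular, no non-empty open subset of $S$ is a $C^1$ submanifold.
\item[\rm(b)] For every $\epsilon\in(0,1]$, no non-empty open subset of the carrying simplex of the totally competitive system with matrix $(a_{ij}+\epsilon)$ is a $C^{1,\epsilon}$ submanifold.
\end{enumerate}
\end{thm:main}

The matrix is given in Subsection~\ref{sub:system}. We do not claim that $19$ is the least possible dimension, or that these properties hold on open sets of parameters.

\section{Proof of the convexity results}
\label{sect:convex}

\subsection{Logarithmic convexity}

\begin{proof}[Proof of Theorem~\ref{thm:convex}(a)]
Let $\bar u(t)$ be a convex combination, with constant coefficients, of two solutions of \eqref{eq:log} lying in $\Omega$. The exponential is convex and $A$ has non-negative entries, so $\dot{\bar u}\ge Ae^{\bar u}-r$. By the Kamke comparison theorem, the solution starting at $\bar u(0)$ stays below $\bar u(t)$. Its derivative is at least $-r$. Hence it exists and is bounded above for all $t\ge0$.
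\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maps}]
Let $(x^{(n)})$ and $(y^{(n)})$ be bounded backward orbits, and put $z^{(n)}=(x^{(n)})^{1-\lambda}(y^{(n)})^{\lambda}$. Concavity gives $Pz^{(n+1)}\ge z^{(n)}$.

If $0\le w\le Pz$, the continuous map $\zeta\mapsto(w_i/G_i(\zeta))_i$ sends the order interval $[0,z]$ into itself. By Brouwer's theorem, $w=P\zeta$ for some $\zeta\in[0,z]$. By induction, $z^{(0)}$ has a backward orbit lying below $(z^{(n)})$.
\end{proof}

\subsection{Normal cones}

Fix a solution $u(t)$ in $\Sigma$. Let $\mathcal P$ be the cone of non-negative solutions of the adjoint equation on $[0,\infty)$ that tend to $0$. For $\psi\in\mathcal P$ put
\[
\nu_j=x_j(A^{\top}\psi)_j=-\dot\psi_j\ge0 ,
\]
and let $\varphi(s)=e^s-1-s$.

\begin{lemma}\label{lm:identity}
Let $\psi\in\mathcal P$. Then
\begin{equation}\label{eq:decay}
-\frac{d}{dt}|\psi|=\psi\cdot Ax=\psi\cdot r .
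\end{equation}
If $\tilde u(t)$ is any solution in $\Omega$ and $w=\tilde u-u$, then
\begin{equation}\label{eq:identity}
-\psi(0)\cdot w(0)=\int_0^{\infty}\sum_j\nu_j(t)\,\varphi(w_j(t))\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The bounded function $\dot u=Ax-r$ solves the variational equation. So $\psi\cdot\dot u$ is constant and tends to $0$. This gives \eqref{eq:decay}, and $\psi$ decays exponentially.

Next, $\dot w=AX(e^{w}-\one)$, whence $\frac{d}{dt}(\psi\cdot w)=\sum_j\nu_j\varphi(w_j)$. Since $\dot w$ is bounded, $\psi\cdot w\to0$, and \eqref{eq:identity} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
If $\psi\in\mathcal P$, then $\psi(0)\in\mathcal N(u(0))$ by \eqref{eq:identity}.

Conversely, let $\psi$ solve the adjoint equation with $\psi(0)\in\mathcal N(u(0))$. The time-$t$ map of \eqref{eq:log} is a diffeomorphism between neighbourhoods of the convex set $\Omega$, and it maps $\Omega$ onto itself. Hence $\psi(t)\in\mathcal N(u(t))$. By Theorem~\ref{thm:exist}(ii), $\psi(t)\ge0$. The curve $u(\cdot)$ lies in $\Omega$, so $\psi\cdot\dot u=0$. Thus \eqref{eq:decay} holds, and $\psi\in\mathcal P$.

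Now let $\psi,\tilde\psi\in\mathcal P$, and solve the adjoint equation on $[0,T]$ with value $\min(\psi(T),\tilde\psi(T))$ at $T$. This solution is non-negative, lies below $\psi$ and $\tilde\psi$, and lies above each of their common lower bounds in $\mathcal P$. It decreases as $T$ increases, and its limit is the infimum of $\psi$ and $\tilde\psi$ in $\mathcal P$. By Yudin's theorem (see \cite{AT}), a closed finite-dimensional cone that is a lattice in its own order is generated by linearly independent vectors.
\end{proof}

The next lemma is our source of corners.

\begin{lemma}\label{lm:corner}
Let $r=\one$. Let $I_1,I_2$ be disjoint non-empty sets of indices with $a_{ij}=a_{ji}=0$ for $i\in I_1$, $j\in I_2$. Suppose that a solution in $S^{\circ}$ satisfies
\[
\inf_{t\ge0}x_i(t)>0\quad(i\in I_1\cup I_2),\qquad
\int_0^{\infty}x_j\,dt<\infty\quad(j\notin I_1\cup I_2).
\]
Then $x(0)$ is a corner.
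\end{lemma}

\begin{proof}
Since $r=\one$, the function $v=e^{t}Ax$ solves the variational equation. It is positive and non-decreasing. For a non-negative adjoint solution with $\psi\cdot v=1$, put $\pi_l=\sum_{i\in I_l}\psi_iv_i$. In the derivative of $\pi_l$ the terms with both indices in $I_l$ cancel, so
\[
\dot\pi_l\le\sum_{i\in I_l}\sum_{j\notin I_l}\psi_iv_i\,a_{ij}x_j\frac{(Ax)_j}{(Ax)_i}
\le K\sum_{j\notin I_1\cup I_2}x_j=:g(t).
\]
The function $g$ is integrable.

Take the solution on $[0,T]$ with $\psi(T)\ge0$ supported in $I_l$ and $\psi\cdot v=1$, and let $T\to\infty$ along a subsequence. We obtain a non-negative solution $\psi^{(l)}$ on $[0,\infty)$ with $\psi^{(l)}\cdot v=1$ and $\pi_l(t)\ge1-\int_t^{\infty}g$.

Its coordinates outside $I_l$ tend to $0$ because $\pi_l\to1$. Those in $I_l$ tend to $0$ because $v_i\to\infty$ for $i\in I_l$. So $\psi^{(1)},\psi^{(2)}\in\mathcal P$, and they are not proportional. Apply Theorem~\ref{thm:normal}.
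\end{proof}

\begin{remark}\label{rem:three}
Let $r=\one$ and let $A$ have rows $(1,0,1)$, $(0,1,1)$, $(\frac13,\frac13,1)$. In reversed time the equilibrium $(1,1,0)$ has eigenvalues $1,1,-\frac13$. The branch of its stable manifold lying in $C^{\circ}$ consists of corners.
\end{remark}

\subsection{Power convexity}

In this subsection the system is totally competitive. Rescaling the coordinates, we may assume that $1\le a_{ij}\le\kappa$. Write $\underline r=\min r_i$ and $\overline r=\max r_i$. Fix $u\in\Sigma$ and $\psi\in\mathcal P$ with $|\psi(0)|=1$, and put $\xi=\psi(0)$. By the definition of $\nu_j$ and by \eqref{eq:decay},
\begin{equation}\label{eq:bounds}
x_j|\psi|\le\nu_j\le\kappa x_j|\psi|,\qquad
\xi_j=\int_0^{\infty}\nu_j\,dt>0,\qquad |x(t)|\le\overline r .
\end{equation}

\begin{lemma}\label{lm:hardy}
Every solution $v$ of the variational equation satisfies
\[
Q(v):=\int_0^{\infty}\sum_j\nu_jv_j^2\,dt\ \ge\ \alpha_0\sum_j\xi_jv_j(0)^2 .
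\]
\end{lemma}

\begin{proof}
Put $\beta=\kappa\sum_jx_j|v_j|$ and $B(t)=\int_0^t\beta$, so that $|v_j(0)|\le|v_j(t)|+B(t)$. By \eqref{eq:bounds} and the Cauchy--Schwarz inequality, $|\psi|\beta^2\le\kappa^2\overline r\sum_j\nu_jv_j^2$. Also $\sum_j\nu_j=-\frac d{dt}|\psi|\ge\underline r|\psi|$. Integration by parts gives
\[
H:=\int_0^TB^2\sum_j\nu_j\,dt\le2\int_0^T|\psi|B\beta\,dt
\le2\,(H/\underline r)^{1/2}\bigl(\kappa^2\overline r\,Q(v)\bigr)^{1/2}.
\]
Hence $H\le4\kappa^2(\overline r/\underline r)Q(v)$ for every $T$. Minkowski's inequality for the measure $\nu_j(t)\,dt$ on pairs $(j,t)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}(b)]
Let $\alpha<\alpha_0$. We claim that
\begin{equation}\label{eq:support}
\sum_j\xi_j(e^{\alpha w_j}-1)\le0\qquad\text{if } u+w\in\Sigma\text{ and }\norm{w}\text{ is small}.
\end{equation}
Otherwise \eqref{eq:identity} gives a sequence $w(0)\to0$ along which
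\[
\sum_j\xi_j\varphi(\alpha w_j(0))>\alpha\int_0^{\infty}\sum_j\nu_j\varphi(w_j)\,dt .
\]
Along a subsequence, $w(t)/\norm{w(0)}$ converges to a non-zero solution $v$ of the variational equation. Divide by $\norm{w(0)}^2$ and apply Fatou's lemma. The result is $\alpha\sum_j\xi_jv_j(0)^2\ge Q(v)$, which contradicts Lemma~\ref{lm:hardy}.

The Minkowski functional of $\{x^{\alpha}:x\in\Gamma\}$ is continuous. By \eqref{eq:support} and homogeneity, near each point of $C^{\circ}$ it has a linear minorant that touches it at that point. A continuous function with this property is convex. Indeed, suppose it exceeded a chord somewhere. At the leftmost point of largest excess, the minorant would be parallel to the chord, so the excess would be as large slightly further left. The case $\alpha=\alpha_0$ follows by passing to the limit.
\end{proof}

\begin{remark}\label{rem:total}
The zero entries in part (a) of the Main Theorem cannot be avoided. In the present subsection, the solution of the variational equation with $v(0)=\one$ satisfies $v_i\le\kappa v_j$. Since $\psi\cdot v$ is constant, any two non-zero $\psi,\tilde\psi\in\mathcal P$ have $|\psi(t)|\ge c|\tilde\psi(t)|$ for all $t$. Then \eqref{eq:bounds} and $\psi_j(t)=\int_t^{\infty}\nu_j$ give $\psi\ge c\tilde\psi$. So $\mathcal P$ has only one extreme ray, and there are no corners.
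\end{remark}

\section{Proof of the Main Theorem}
\label{sect:proof}

\subsection{The system}
\label{sub:system}

Choose $k_1,\dots,k_5\in[100,101]$ so that the numbers $1/\log k_i$ are linearly independent over $\mathbb Q$. Primes denote derivatives with respect to a new time $\tau$. We take five independent \emph{oscillators}
\begin{equation}\label{eq:osc}
(\log Y_i)'=1+Y_i-2Z_i,\qquad(\log Z_i)'=-1+(1+1/k_i)Y_i-Z_i ,
\end{equation}
and form the functions
\[
f_j=e^{-950\tau}\,Y_j\prod_{i=1}^5Y_i^2,\qquad j=1,\dots,4 .
\]
These drive two \emph{blocks}, with indices $\{1,2\}$ and $\{3,4\}$. Writing $\bar\jmath$ for the other index in the block of $j$, their equations are
\begin{equation}\label{eq:block}
\begin{aligned}
(\log V_j)'&=(\log f_j)'+3V_j+2V_{\bar\jmath}-W_j-W_{\bar\jmath},\\
(\log W_j)'&=(\log f_j)'+4V_j-W_j-W_{\bar\jmath}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:dense}
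For a dense set of initial values in $(0,\infty)^{18}$ there is $\tau^*<\infty$ such that the solution of \eqref{eq:osc}--\eqref{eq:block} exists on $[0,\tau^*)$, all $Y_i,Z_i$ are bounded there, and for $j=1,\dots,4$
\begin{equation}\label{eq:blowup}
\lim_{\tau\to\tau^*}5(\tau^*-\tau)V_j=1,\qquad
\lim_{\tau\to\tau^*}\frac{W_j}{V_j}=0,\qquad
\int_0^{\tau^*}W_j\,d\tau<\infty .
\end{equation}
\end{proposition}

The idea is as follows. Each oscillator has short, very high peaks at geometrically spaced times. Typically the five oscillators eventually stop peaking together, so the $f_j$ are integrable and the blocks come to rest. An arbitrarily small change of the initial value produces one late common peak. Its shape can be tuned so that both blocks blow up at the same instant.

We now define $A$. Denote the eighteen unknowns by $X_1,\dots,X_{18}$, and put $X_0=1$. Since $(\log f_j)'$ is an affine function of the $Y_i$ and $Z_i$, the equations have the form
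\[
(\log X_m)'=\sum_{l=0}^{18}M_{ml}X_l,\qquad M_{0l}=0,\quad|M_{ml}|<1000 .
\]
For $N>19$, add constant unknowns that enter no equation. Call $l$ a \emph{$V$-index} if $X_l$ is one of the $V_j$, and set
\[
a_{ml}=\begin{cases}M_{ml}&\text{if $l$ is a $V$-index},\\ M_{ml}+1000&\text{otherwise}.\end{cases}
\]
The column of $V_j$ has the entries $3,2,4$ in the rows of $V_j,V_{\bar\jmath},W_j$, and zeros elsewhere. All other columns are positive. Thus (H) holds and $A$ is irreducible.

\subsection{Geometrical considerations}

Here we deduce the Main Theorem from Proposition~\ref{prop:dense}.

Let $\epsilon\ge0$, $A_{\epsilon}=(a_{ml}+\epsilon)$ and $r=\one$. For a solution in $S^{\circ}$ put $X_m=x_m/x_0$ and $\tau=\int_0^tx_0$. Then
\[
\frac{d}{dt}\log X_m=(A_\epsilon x)_m-(A_\epsilon x)_0=x_0\sum_lM_{ml}X_l ,
\]
so $X$ solves \eqref{eq:osc}--\eqref{eq:block}. The map $x\mapsto X$ is a homeomorphism of $S^{\circ}$ onto $(0,\infty)^{N-1}$. Hence Proposition~\ref{prop:dense} gives a dense set $\mathcal D\subset S^{\circ}$.

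Let $x(0)\in\mathcal D$. As long as $X$ is bounded, $x_0$ is bounded away from zero. Therefore $\tau\to\tau^*$ as $t\to\infty$. By \eqref{eq:blowup}, the direction of $x(t)$ converges to that of the equilibrium $x^*$ whose $V$-coordinates equal $1/(5+4\epsilon)$ and whose other coordinates vanish. As $x^*\in S$, we get $x(t)\to x^*$.

\begin{proof}[Proof of part \textup{(a)}]
Let $\epsilon=0$. If $m$ is not a $V$-index, then
\[
\int_0^{\infty}x_m\,dt=\int_0^{\tau^*}X_m\,d\tau<\infty .
\]
Apply Lemma~\ref{lm:corner}, with $I_1$ the indices of $V_1,V_2$ and $I_2$ those of $V_3,V_4$. Every point of $\mathcal D$ is a corner.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Suppose that $\Sigma$ is $C^{1,\epsilon}$ near $u=\log x(0)$, where $x(0)\in\mathcal D$. The same then holds near every $u(t)$. So we may assume that $x(t)$ is as close to $x^*$ as we wish for all $t\ge0$. Take $\psi\in\mathcal P$ with $|\psi(0)|=1$. By \eqref{eq:decay}, $|\psi(t)|=e^{-t}$. Our assumption gives
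\begin{equation}\label{eq:holder}
-\psi(0)\cdot w(0)\le K\norm{w(0)}^{1+\epsilon}
\end{equation}
whenever $u+w(0)\in\Sigma$ and $w(0)$ is small.

The matrix $B=A_{\epsilon}\diag x^*$ is diagonalizable. Its eigenvalues are $1$ and $\chi=5/(5+4\epsilon)$, both simple, together with $\chi/5$ and $0$. Let $\mathcal E$ be the plane spanned by the eigenvectors for $1$ and $\chi$. It projects injectively onto the $V$-coordinates, and it contains the positive vector $A_{\epsilon}x^*$. Lines in a positive direction through points near $u$ meet $\Sigma$ near $u$. So there are arbitrarily small $w(0)\in\mathcal E\setminus\{0\}$ with $u+w(0)\in\Sigma$.

Fix $\tilde\chi$ with $1/(1+\epsilon)<\tilde\chi<\chi$, and a small $c_0>0$. The difference of the two solutions satisfies
\[
\dot w=A_{\epsilon}\diag\bigl(x_m(e^{w_m}-1)/w_m\bigr)w .
\]
While $\norm{w}\le c_0$, the coefficient matrix is close to $B$. By the spectral gap, $w$ then stays in a narrow cone around $\mathcal E$, and $\norm{w(t)}\ge ce^{\tilde\chi t}\norm{w(0)}$. Hence $\norm w$ first reaches $c_0$ at a time $T$ with $e^{-T}\ge c\norm{w(0)}^{1/\tilde\chi}$.

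On $[T-1,T]$ the largest $V$-coordinate of $w$, in absolute value, is at least a positive constant. For each $V$-index $m$ we have $\nu_m\ge\epsilon x_me^{-t}\ge ce^{-t}$. Now \eqref{eq:identity} gives
\[
-\psi(0)\cdot w(0)\ge ce^{-T}\ge c\norm{w(0)}^{1/\tilde\chi}.
\]
Since $1/\tilde\chi<1+\epsilon$, this contradicts \eqref{eq:holder}.
\end{proof}

It remains to prove Proposition~\ref{prop:dense}.

\subsection{The oscillators}

We consider one system \eqref{eq:osc} and omit the index $i$.

\begin{lemma}\label{lm:osc}
Every non-empty open subset of $(0,\infty)^2$ contains an arc, parametrized by $\gamma$ in a non-degenerate compact subinterval of $(0,\infty)$, whose solutions exist for all $\tau\ge0$ and have the following properties. There are a constant $K$ and continuous functions $\tau_n(\gamma)$ such that, for all large $n$ and all $\gamma$:
\begin{enumerate}
\item[\rm(i)] $|\tau_n-\gamma k^n|\le Kn$;
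\item[\rm(ii)] $Y\le e^{k\tau}$ on $[\tau_n,\tau_{n+1}]$, and $Y\le1$ on $[\tau_n+K,\tau_{n+1}]$;
\item[\rm(iii)] $Y(\tau_n)=1$, and from then on $-2\le(1/Y)'\le-\frac12$ at least until $Y$ reaches $e^{(k-2)\tau_n}$.
\end{enumerate}
\end{lemma}

We call the time interval in (iii) the \emph{$n$-th rise}. Its length is less than $2$.

\begin{proof}
Put $y=\log Y$, $z=\log Z$, $(\theta_0,\theta_1,\theta_2)=(1,Y,Z)/(1+Y+Z)$ and $ds=d\tau/\theta_0$. Then
\[
\frac{dy}{ds}=\theta_0+\theta_1-2\theta_2,\qquad
\frac{dz}{ds}=-\theta_0+\Bigl(1+\frac1k\Bigr)\theta_1-\theta_2 .
\]
This extends to a smooth flow on the closed triangle of the $\theta$'s. Call the point $\theta_j=1$ vertex $j$. The vertices are hyperbolic saddles, and the edges form a heteroclinic cycle $0\to1\to2\to0$.

In the $(y,z)$-plane the divergence is $(1-1/k)\theta_1\theta_2>0$. So there is no periodic orbit. The only interior equilibrium has positive Jacobian determinant, hence is a source. The stable manifolds of the vertices lie in the edges. By the Poincar\'e--Bendixson theorem, every other interior orbit spirals towards the boundary cycle.

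Follow one loop from $(y,z)=(0,-L)$, with $L$ large. Outside fixed small neighbourhoods of the vertices the orbit spends a bounded $s$-time. During the visit to vertex $j$ the integral $\int(1-\theta_j)\,ds$ is bounded, because one of the other two coordinates decays exponentially and the other grows exponentially. So during the visits to the vertices $1,2,0$ the point $(y,z)$ moves, up to a bounded error, with the constant velocities
\[
(1,1+1/k),\qquad(-2,-1),\qquad(1,-1).
\]
These visits end when $z-y$, $z$ and $y$, respectively, is $O(1)$. Therefore each of them lasts $kL+O(1)$, and the orbit passes within bounded distance of
\[
(kL,kL),\qquad(-kL,0),\qquad(0,-kL).
\]
It returns to the section at $(0,-R(L))$, where $R(L)=kL+O(1)$. The elapsed time $\tau=\int\theta_0\,ds$ is $O(1)$ until the visit to vertex $0$ begins, and is $R(L)+O(1)$ for the whole loop.

By Liouville's formula, $dR/dL$ is the exponential of the integral of the divergence, times the ratio of the values of $dy/ds$ at the two crossings. This ratio tends to $1$ as $L\to\infty$. The integral is bounded away from zero, since the orbit follows the edge $1\to2$. Thus $dR/dL\ge1+c$ for large $L$.

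The iterates $L_n=R^n(L)$ satisfy $L_n=\ell(L)k^n+O(1)$, where $\ell$ is continuous, positive and non-decreasing. If $\ell$ took the same value at two points, their iterates would stay at bounded distance, which $dR/dL\ge1+c$ forbids. So $\ell$ is strictly increasing.

The given open set contains an arc that the flow carries onto a segment of the section with $L$ large. Parametrize it by $\gamma=k\ell/(k-1)$, and let $\tau_n$ be the successive crossing times. Then $\tau_n=L_1+\dots+L_n+O(n)$. This gives (i), and also $kL_n=(k-1)\tau_n+O(n)$. Part (ii) follows from the description of the loop.

From $\tau_n$ to the end of the visit to vertex $1$ we have $Y\ge1$ and $Z\le Y/4$, and $y$ reaches $kL_n+O(1)$. There $-(1/Y)'=(1+Y-2Z)/Y$ lies in $[\frac12,2]$, which is (iii).
\end{proof}

\subsection{The blocks}

Consider one block, and write $+$ and $-$ for its two indices. Let $f_{\pm}(\tau)$ be smooth and positive. Given constants $b_{\pm}>0$, consider on $(0,\infty)^3$ the system
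\begin{equation}\label{eq:pq}
p_{\pm}'=-\frac{f_{\pm}}{q\,p_+^2p_-^2},\qquad
q'=\frac{b_+f_+}{p_+^4}+\frac{b_-f_-}{p_-^4}.
\end{equation}
Put
\begin{equation}\label{eq:VW}
V_{\pm}=\frac{f_{\pm}}{q\,p_{\pm}^3p_{\mp}^2},\qquad
W_{\pm}=\frac{b_{\pm}f_{\pm}}{q\,p_{\pm}^4}.
\end{equation}
Then $p_{\pm}'/p_{\pm}=-V_{\pm}$ and $q'/q=W_++W_-$, so \eqref{eq:VW} solves \eqref{eq:block}. Every positive initial value of $(V_{\pm},W_{\pm})$ arises in this way, for suitable $b_{\pm}$, $p_{\pm}(0)$ and $q(0)$.

\begin{lemma}\label{lm:rest}
If $\int_0^{\infty}(f_++f_-)\,d\tau<\infty$, then for almost every initial value the solution of \eqref{eq:pq} exists for all $\tau\ge0$ and converges to a point of $(0,\infty)^3$.
\end{lemma}

\begin{proof}
The $p_{\pm}$ decrease and $q$ increases. If both $p_{\pm}$ are bounded away from zero on the maximal interval of existence, the conclusion holds. Call the other solutions bad.

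On a bad solution, after any moment there is a first time at which one of the $p_{\pm}$ has halved. Integrating $q\,p_+^2p_-^2|p_{\pm}'|=f_{\pm}$ up to that time, we find that at every moment
\begin{equation}\label{eq:poly}
q\le K\min(p_+,p_-)^{-5},\qquad K=32\int_0^{\infty}(f_++f_-)\,d\tau .
\end{equation}
On the other hand, $(\log q)'\ge b_+p_-^2p_+^{-2}|p_+'|$. If $p_+$ tended to $0$ and $p_-$ did not, then $\log q$ would grow at least like $c/p_+$, contrary to \eqref{eq:poly}. By symmetry, both $p_{\pm}$ tend to $0$ on every bad solution.

System \eqref{eq:pq} preserves the measure $p_+^2p_-^2\,dp_+\,dp_-\,dq$. Fix a compact set of initial values, on which $q\ge q_0$, and let $\delta$ be small. Each bad solution from this set crosses the surface $\max(p_+,p_-)=\delta$ at a point where $q\ge q_0$ and \eqref{eq:poly} holds. The measure of these initial values is at most the total flux through that part of the surface. On the face $p_+=\delta$ the flux density is $f_+/q$, so the flux is at most
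\[
\int_0^{\infty}f_+\,d\tau\int_0^{\delta}\log\frac{K}{q_0\,p_-^5}\,dp_- .
\]
This tends to $0$ with $\delta$. The face $p_-=\delta$ is treated in the same way.
\end{proof}

The next lemma says that a suitable pulse sends a block from any state of rest to blow-up.

\begin{lemma}\label{lm:steer}
Given $b_{\pm}$ and $(P_+,P_-,Q)\in(0,\infty)^3$, there are $\mu_{\pm}>0$ with the following property. Suppose that on $[\tau^{\flat},\tau^*]$ the ratio $f_-/f_+$ is uniformly close enough to $\mu_-/\mu_+$, and that $\int_{\tau^{\flat}}^{\tau^*}f_+$ is close enough to $\mu_+$. Then \eqref{eq:pq} has a solution on $[\tau^{\flat},\tau^*)$ whose value at $\tau^{\flat}$ is as close as we wish to $(P_+,P_-,Q)$, and for which the functions \eqref{eq:VW} satisfy \eqref{eq:blowup}, with the integral taken from $\tau^{\flat}$.
\end{lemma}

\begin{proof}
Put $\mu=\int_{\tau}^{\tau^*}f_+$. Regard $\rho=f_-/f_+$ as a function of $\mu$, and extend it as a constant to larger $\mu$. With $\sigma=p_+$ as the independent variable, \eqref{eq:pq} becomes
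\begin{equation}\label{eq:sigma}
\frac{dp_-}{d\sigma}=\rho(\mu),\quad
\frac{d\log q}{d\sigma}=-b_+\frac{p_-^2}{\sigma^2}-b_-\rho(\mu)\frac{\sigma^2}{p_-^2},\quad
\frac{d\mu}{d\sigma}=q\sigma^2p_-^2 .
\end{equation}
Let $\rho_0=P_-/P_+$ and $\beta=b_+\rho_0^2+b_-/\rho_0$. For $\rho\equiv\rho_0$ we have the solution
\[
p_-=\rho_0\sigma,\qquad q=Qe^{\beta(P_+-\sigma)},\qquad\mu=\int_0^{\sigma}q(s)\rho_0^2s^4\,ds .
\]
Define $\mu_+$ as the value of this $\mu$ at $\sigma=P_+$, and put $\mu_-=\rho_0\mu_+$.

Now let $\sup|\rho-\rho_0|\le\eta<\rho_0/2$. Solve \eqref{eq:sigma} on $[\delta,P_++1]$, starting from $p_-=\rho_0\delta$, $q=Qe^{\beta P_+}$, $\mu=0$. Then $|p_-/\sigma-\rho_0|\le\eta$ throughout, so the right-hand sides are bounded independently of $\delta$. By the Arzel\`a--Ascoli theorem, letting $\delta\to0$ along a subsequence gives a solution on $(0,P_++1]$ with $p_-,\mu\to0$ as $\sigma\to0$.

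This solution differs from the explicit one by $O(\eta)$, uniformly in $\sigma$. The function $\mu$ is strictly increasing, so the time $\tau^{\flat}$ corresponds to a value of $\sigma$ close to $P_+$. This proves the assertion about the value at $\tau^{\flat}$.

As $\sigma\to0$, the function $q$ has a finite positive limit, $p_-\sim\rho(0)\sigma$, and
\[
f_+(\tau^*)(\tau^*-\tau)\sim\mu\sim q\,\rho(0)^2\sigma^5/5 .
\]
Substituting in \eqref{eq:VW} gives $5(\tau^*-\tau)V_{\pm}\to1$ and $W_{\pm}/V_{\pm}=b_{\pm}p_{\mp}^2/p_{\pm}\to0$. Finally, $W_++W_-=(\log q)'$ is integrable.
\end{proof}

\subsection{Arithmetical considerations}

We now prove Proposition~\ref{prop:dense}. Let $U$ be a product of non-empty open sets, one for each oscillator and one for each block. Take the five arcs given by Lemma~\ref{lm:osc}. Fix the parameter $\gamma_5$ of the fifth oscillator, and denote its times $\tau_m$ by $t_m$. The other parameters $\gamma=(\gamma_1,\dots,\gamma_4)$ will vary.

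\medskip
\emph{Step 1: A solution that comes to rest.} Put
\[
\delta_m(\gamma)=\max_{1\le j\le4}\dist\bigl(\log(\gamma_5k_5^m/\gamma_j),\ \mathbb Z\log k_j\bigr).
\]
If all five $Y_i$ exceed $1$ at some time in $[t_m,t_{m+1}]$, then $\delta_m(\gamma)=O(m\,100^{-m})$ by Lemma~\ref{lm:osc}(i),(ii). At a large time at which some $Y_i\le1$, the same lemma gives $\log f_j\le(9\cdot101-950)\tau$. So there is $m_0$ such that, for all $m\ge m_0$ and all $\gamma$,
\begin{equation}\label{eq:quiet}
\delta_m(\gamma)>2^{-m}\quad\Longrightarrow\quad f_j\le e^{-41\tau}\ \text{ on }[t_m,t_{m+1}].
\end{equation}

By the Borel--Cantelli lemma we can choose $\gamma^0$ in the interior of the parameter box so that, after enlarging $m_0$,
\[
d_m:=\delta_m(\gamma^0)-3\cdot2^{-m}>0\qquad(m\ge m_0).
\]
The corresponding functions $f_j^0$ are integrable, by \eqref{eq:quiet}.

For each block, Lemma~\ref{lm:rest} provides constants $b_{\pm}$ and a convergent solution of \eqref{eq:pq} whose initial value \eqref{eq:VW} lies in the given open set. We call these the reference solutions. Lemma~\ref{lm:steer}, applied to their limits, gives numbers $\mu_1,\dots,\mu_4>0$.

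\medskip
\emph{Step 2: The choice of a late peak.} By Kronecker's theorem, $\liminf d_m=0$. Since $d_m>0$, there are infinitely many $n$ with $d_n<d_m$ for all $m_0\le m<n$. From now on $n\to\infty$ through these values, so that $\delta_n(\gamma^0)\to0$.

Suppose that $\gamma$ satisfies
\begin{equation}\label{eq:near}
\norm{\log\gamma-\log\gamma^0}\le\delta_n(\gamma^0)+2^{-n}.
\end{equation}
Then for $m_0\le m<n$
\[
\delta_m(\gamma)\ge\delta_m(\gamma^0)-\delta_n(\gamma^0)-2^{-n}>3\cdot2^{-m}-4\cdot2^{-n}\ge2^{-m}.
\]
By \eqref{eq:quiet},
\begin{equation}\label{eq:nopeak}
f_j\le e^{-41\tau}\quad\text{on }[t_{m_0},t_n].
\end{equation}

\medskip
\emph{Step 3: Tuning the peak.} Put $\Pi=(\mu_1\mu_2\mu_3\mu_4)^2$. During the $n$-th rise of the fifth oscillator,
\begin{equation}\label{eq:Ysquare}
\tfrac12(Y_5(\tau)-1)\le\int_{t_n}^{\tau}Y_5^2\le2(Y_5(\tau)-1),
\end{equation}
and $Y_5$ grows from $1$ to at least $e^{98t_n}$. By the intermediate value theorem this rise contains a time $\tau^*$ at which
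\begin{equation}\label{eq:mass}
\Pi\,e^{-950\tau^*}\Lambda^9\int_{t_n}^{\tau^*}Y_5^2\,d\tau=1,\qquad\text{where }\Lambda=Y_5(\tau^*)/n .
\end{equation}
Moreover, $\log\Lambda=(95+o(1))t_n$.

Fix $j\le4$. Choose the integer $l$ so that $\bar\gamma=\gamma_5k_5^nk_j^{-l}$ satisfies $|\log(\bar\gamma/\gamma_j^0)|\le\delta_n(\gamma^0)$. Let $\gamma_j$ range over the interval $|\log(\gamma_j/\bar\gamma)|\le2^{-n}$. Then the $l$-th rise of $Y_j$ begins at a time $(1+o(1))t_n$, so it passes the level $\mu_j\Lambda$. The time of passage depends continuously on $\gamma_j$ and equals $\gamma_jk_j^l+O(n)$, whereas $\tau^*=\bar\gamma k_j^l+O(n)$. Hence for some $\gamma_j$ in this interval
\[
Y_j(\tau^*)=\mu_j\Lambda\quad\text{during the $l$-th rise}.
\]
This defines $\gamma=\gamma^{(n)}$ satisfying \eqref{eq:near}. Denote the corresponding functions by $f_j^{(n)}$.

Put $\tau^{\flat}=\tau^*-1/(\sqrt n\,\Lambda)$. Lemma~\ref{lm:osc}(ii),(iii) gives, for $j\le4$,
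\[
Y_j\le\mu_j\Lambda\ \text{ on }[t_n,\tau^*],\qquad
Y_j=(1+o(1))\mu_j\Lambda\ \text{ on }[\tau^{\flat},\tau^*],
\]
and also $Y_5(\tau^{\flat})\le2\sqrt n\,\Lambda$.

Let $F=\Pi e^{-950\tau^*}\Lambda^9Y_5^2$. By \eqref{eq:Ysquare} and \eqref{eq:mass}, its integral is $1$ over $[t_n,\tau^*]$ and $O(n^{-1/2})$ over $[t_n,\tau^{\flat}]$. We have $f_j^{(n)}\le KF$ on $[t_n,\tau^{\flat}]$, and $f_j^{(n)}=(1+o(1))\mu_jF$ uniformly on $[\tau^{\flat},\tau^*]$. Therefore
\begin{equation}\label{eq:pulse}
\int_{t_n}^{\tau^{\flat}}f_j^{(n)}\to0,\qquad
\int_{\tau^{\flat}}^{\tau^*}f_j^{(n)}\to\mu_j,\qquad
\sup_{[\tau^{\flat},\tau^*]}\Bigl|\frac{f_{\bar\jmath}^{(n)}}{f_j^{(n)}}-\frac{\mu_{\bar\jmath}}{\mu_j}\Bigr|\to0 .
\end{equation}

\medskip
\emph{Step 4: Back to the initial time.} Apply Lemma~\ref{lm:steer} to both blocks, using \eqref{eq:pulse}. We obtain solutions of \eqref{eq:pq} on $[\tau^{\flat},\tau^*)$ that satisfy \eqref{eq:blowup} with the same $\tau^*$. As $n\to\infty$, their values at $\tau^{\flat}$ converge to the limits of the reference solutions.

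Since $\gamma^{(n)}\to\gamma^0$, we have $f_j^{(n)}\to f_j^0$ locally uniformly. Together with \eqref{eq:nopeak} and \eqref{eq:pulse}, this gives
\[
\int_0^{\tau^{\flat}}|f_j^{(n)}-f_j^0|\,d\tau\to0 .
\]
The right-hand side of \eqref{eq:pq} is linear in $f_{\pm}$, with smooth coefficients, and the reference solutions stay in a compact subset of $(0,\infty)^3$. By Gronwall's inequality, for large $n$ the new solutions extend back to $\tau=0$, and their initial values converge to those of the reference solutions.

For large $n$ we thus have a solution of \eqref{eq:osc}--\eqref{eq:block} that starts in $U$ and satisfies \eqref{eq:blowup}. The oscillators exist for all positive times, so they are bounded on $[0,\tau^*]$. This proves Proposition~\ref{prop:dense}, and with it the Main Theorem. \qed

\begin{thebibliography}{99}

\bibitem{AT} C. D. Aliprantis and R. Tourky, \emph{Cones and Duality}, Amer. Math. Soc., Providence, 2007.

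\bibitem{AF} P. Ashwin and M. Field, Product dynamics for homoclinic attractors, \emph{Proc. R. Soc. A} 461 (2005), 155--177.

\bibitem{B13} S. Baigent, Geometry of carrying simplices of 3-species competitive Lotka--Volterra systems, \emph{Nonlinearity} 26 (2013), 1001--1029.

\bibitem{B19} S. Baigent, Convex geometry of the carrying simplex for the May--Leonard map, \emph{Discrete Contin. Dyn. Syst. Ser. B} 24 (2019), 1697--1723.

\bibitem{BM} S. Baigent and J. Mierczy\'nski, Time-periodic carrying simplex for a competitive system of Carath\'eodory ODEs, \emph{J. Dynam. Differential Equations} (2026), arXiv:2605.01287.

\bibitem{Ben} M. Bena\"{\i}m, On invariant hypersurfaces of strongly monotone maps, \emph{J. Differential Equations} 137 (1997), 302--319.

\bibitem{Bl} D. Blackwell, Finite non-homogeneous chains, \emph{Ann. of Math.} 46 (1945), 594--599.

\bibitem{Bre} L. Brenig, Complete factorisation and analytic solutions of generalized Lotka--Volterra equations, \emph{Phys. Lett. A} 133 (1988), 378--382.

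\bibitem{Br} P. Brunovsk\'y, Controlling nonuniqueness of local invariant manifolds, \emph{J. Reine Angew. Math.} 446 (1994), 115--135.

\bibitem{H} M. W. Hirsch, Systems of differential equations which are competitive or cooperative. III. Competing species, \emph{Nonlinearity} 1 (1988), 51--71.

\bibitem{Ho} J. Hofbauer, On the occurrence of limit cycles in the Volterra--Lotka equation, \emph{Nonlinear Anal.} 5 (1981), 1003--1007.

\bibitem{Hou} Z. Hou, On existence and uniqueness of a carrying simplex in Kolmogorov differential systems, \emph{Nonlinearity} 33 (2020), 7067--7087.

\bibitem{JMW} J. Jiang, J. Mierczy\'nski and Y. Wang, Smoothness of the carrying simplex for discrete-time competitive dynamical systems: a characterization of neat embedding, \emph{J. Differential Equations} 246 (2009), 1623--1672.

\bibitem{KMS} M. Keller-Ressel, E. Mayerhofer and A. G. Smirnov, On convexity of solutions of ordinary differential equations, \emph{J. Math. Anal. Appl.} 368 (2010), 247--253.

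\bibitem{ML} R. M. May and W. J. Leonard, Nonlinear aspects of competition between three species, \emph{SIAM J. Appl. Math.} 29 (1975), 243--253.

\bibitem{M94} J. Mierczy\'nski, The $C^1$ property of carrying simplices for a class of competitive systems of ODEs, \emph{J. Differential Equations} 111 (1994), 385--409.

\bibitem{M99} J. Mierczy\'nski, On peaks in carrying simplices, \emph{Colloq. Math.} 81 (1999), 285--292.

\bibitem{M20} J. Mierczy\'nski, The $C^1$ property of convex carrying simplices for competitive maps, \emph{Ergodic Theory Dynam. Systems} 40 (2020), arXiv:1801.01032.

\bibitem{MB} J. Mierczy\'nski and S. Baigent, Existence of the carrying simplex for a retrotone map, \emph{J. Difference Equ. Appl.}, published online 2023, arXiv:2110.12991.

\bibitem{MNR} J. Mierczy\'nski, L. Niu and A. Ruiz-Herrera, Linearization and invariant manifolds on the carrying simplex for competitive maps, \emph{J. Differential Equations} 267 (2019), arXiv:1902.08914.

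\bibitem{RB} A. Rantzer and B. Bernhardsson, Control of convex-monotone systems, \emph{Proc. 53rd IEEE Conference on Decision and Control}, 2014.

\bibitem{Sm} H. L. Smith, Periodic competitive differential equations and the discrete dynamics of competitive maps, \emph{J. Differential Equations} 64 (1986), 165--194.

\bibitem{T} A. Tineo, On the convexity of the carrying simplex of planar Lotka--Volterra competitive systems, \emph{Appl. Math. Comput.} 123 (2001), 93--108.

\bibitem{ZZ94} E. C. Zeeman and M. L. Zeeman, On the convexity of carrying simplices in competitive Lotka--Volterra systems, \emph{Lecture Notes in Pure and Appl. Math.} 152, Dekker, 1994, 353--364.

\bibitem{ZZ03} E. C. Zeeman and M. L. Zeeman, From local to global behavior in competitive Lotka--Volterra systems, \emph{Trans. Amer. Math. Soc.} 355 (2003), 713--734.

\bibitem{Z} M. L. Zeeman, Hopf bifurcations in competitive three-dimensional Lotka--Volterra systems, \emph{Dynam. Stability Systems} 8 (1993), 189--217.

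\end{thebibliography}

\end{document}
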